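\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\GCH}{{\rm GCH}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\begin{document}

\title{Easton functions and the global preservation of partial supercompactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume $\GCH$ and let $F$ be an Easton function. Cody, Friedman and Honzik forced the continuum function to agree with $F$ while preserving the $\lambda$-supercompactness of one cardinal $\kappa$, starting from a suitable embedding $j:V\to M$ with $H(F(\lambda))\subseteq M$. We show that a single cofinality-preserving forcing, depending only on $F$, does this for all such pairs $(\kappa,\lambda)$ at once. For one pair with $F(\lambda)$ regular, we show that $H(F(\lambda))\subseteq M$ can be weakened to the assumption that $M$ and $V$ have the same regular cardinals up to $F(\lambda)$. Agreement of cardinals alone is consistently not enough to lift $j$ to a cofinality-preserving extension that realizes $F$ and satisfies covering.
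\end{abstract}

\maketitle

\section{Introduction}

This article concerns two questions of Cody, Friedman and Honzik \cite{CFH}. An \emph{Easton function} is a non-decreasing class function $F$ from regular cardinals to cardinals with $\cf(F(\gamma))>\gamma$ for all $\gamma$. A model \emph{realizes} $F$ if it satisfies $2^\gamma=F(\gamma)$ for every regular $\gamma$.

\begin{definition}
Let $\kappa\le\lambda$ be regular. An elementary embedding $j:V\to M$ is \emph{suitable for} $(F,\kappa,\lambda)$ if it has critical point $\kappa$, $\lambda<j(\kappa)$, $M^\lambda\subseteq M$, $\kappa$ is closed under $F$, and $|j(F)(\gamma)|^V=F(\gamma)$ for all regular $\gamma\in[\kappa,\lambda]$.
\end{definition}

The main theorem of \cite{CFH} assumes $\GCH$ and a suitable $j$ with $\kappa<\lambda$ and $H(F(\lambda))\subseteq M$. It produces a cardinal-preserving extension that realizes $F$ and in which $\kappa$ is $\lambda$-supercompact. The forcing depends on $j$, and the following questions are left open.

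\begin{question}\label{q1}
When can $F$ be realized while the partial supercompactness of a whole class of cardinals is preserved?
\end{question}

\begin{question}\label{q2}
Can $H(F(\lambda))\subseteq M$ be replaced by the assumption that $V$ and $M$ have the same cardinals up to and including $F(\lambda)$? If $F(\lambda)=\mu^+$ with $\mu$ regular, can it be replaced by $H(\mu)\subseteq M$ and $(\mu^+)^M=\mu^+$?
\end{question}

Menas \cite{Menas} preserved all fully supercompact cardinals when $F$ is locally definable. Friedman and Honzik \cite{FH08} settled the analogue of Question \ref{q1} for measurable cardinals by means of Sacks forcing, and in \cite{FH12} they weakened the hypothesis for measurable $\kappa$ with $F(\kappa)=\kappa^{+n}$. For $\lambda>\kappa$, Cody and Magidor \cite{CM} controlled the continuum function on $[\kappa,\lambda]$ by extending Woodin's surgery method. That method requires an extra forcing built from $j$. Ben Shalom \cite{BS} removed the extra forcing from Woodin's construction of a measurable $\kappa$ with $2^\kappa=\kappa^{+\gamma}$, for successor $\gamma<\kappa$. On Question \ref{q1} itself, \cite{CFH} treats two cardinals, the second lying above the degree of supercompactness of the first.

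Our answer to Question \ref{q1} is that the conditions which suffice for one pair suffice for all pairs together, however they overlap.

\begin{theorem}\label{t1}
Assume $\GCH$ and let $F$ be an Easton function. There is a cofinality-preserving class forcing $\P$, depending only on $F$, whose extensions realize $F$ and have the following property. For all regular $\kappa\le\lambda$, if in $V$ there is a $j:V\to M$ suitable for $(F,\kappa,\lambda)$ with $H(F(\lambda))\subseteq M$, then $\kappa$ is $\lambda$-supercompact in the extension.
\end{theorem}

For a single pair we can drop $H(F(\lambda))\subseteq M$.

\begin{theorem}\label{t2}
Assume $\GCH$. Suppose $j:V\to M$ is suitable for $(F,\kappa,\lambda)$, $F(\lambda)$ is regular, and $V$ and $M$ have the same regular cardinals up to and including $F(\lambda)$. Then $j$ has a restriction to an extender embedding which lifts, and there is a cofinality-preserving extension that realizes $F$ and in which $\kappa$ is $\lambda$-supercompact.
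\end{theorem}

This answers the second part of Question \ref{q2} positively. For regular $F(\lambda)$ it also answers the first part, unless some inaccessible cardinal of $M$ in the interval $(\lambda,F(\lambda))$ is singular in $V$. In particular it does so whenever that interval contains no fixed point of the $\aleph$-function. The exceptional case is a real obstacle.

\begin{theorem}\label{t3}
Assume $\GCH$, let $\kappa$ be supercompact, and suppose some $\delta>\kappa$ carries a coherent sequence of normal measures with $o(\delta)=\kappa^{++}$. Then some forcing extension $V_1$ satisfies $\GCH$ and has an Easton function $F$ and a $j:V_1\to M$ suitable for $(F,\kappa,\kappa^+)$ such that:
\begin{enumerate}
\item $F(\kappa^+)$ is regular, and $V_1$ and $M$ have the same cardinals up to and including $F(\kappa^+)$;
\item $j$ does not lift to any cofinality-preserving extension of $V_1$ that realizes $F$ and in which every set of ordinals of size $\kappa^{++}$ is contained in a set of the same size from $V_1$.
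\end{enumerate}
\end{theorem}

Lifts in (2) are understood to be defined in the extension. The covering property in (2) holds for Easton's forcing and for the forcings of Theorems \ref{t1} and \ref{t2}. Theorem \ref{t3} is a statement about lifting $j$, so it falls short of a full negative answer to the first part of Question \ref{q2}.

The forcing for Theorem \ref{t1} is an Easton-support iteration of Easton products, as in \cite{Menas,FH08,CFH}. The extra forcing of \cite{CM,CFH} is an ultrapower of Cohen forcing. We replace it by a reduced power, which serves every $j$ at once. When $\lambda$ grows we must lift through the reduced powers already added, so we work with a class of forcings that is closed under reduced powers and admits surgery. For Theorem \ref{t2} we force over $V$ with posets of $M$ after a preparation. This idea comes from \cite{FH12} and goes back to Abraham \cite{Ab}. To carry it past singular cardinals we use Silver's method \cite{Si} and a strong covering argument of Shelah \cite{Sh}.

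\section{Preliminaries}

We use the standard facts on lifting embeddings and on Easton-support iterations in \cite{Cu}. The \emph{size} of a forcing is the least size of a dense subset. We use Easton's lemma in the following form: if $\mathbb Y$ is $\gamma^+$-c.c.\ and $\Z$ is ${\le}\gamma$-closed, then any generic filters for $\mathbb Y$ and $\Z$ are mutually generic, and $\Z$ adds no $\gamma$-sequences of ordinals over the extension by $\mathbb Y$.

\subsection{Suitable embeddings}
Throughout, $\theta=F(\lambda)$. If $j$ is suitable then $\theta\le j(F)(\lambda)<j(\kappa)$. We say $j$ is in \emph{normal form} if
\begin{equation}\label{nf}
M=\{j(f)(j"\lambda,a)\mid f\in V,\ \dom f=P_\kappa\lambda\times\kappa^{<\omega},\ a\in(\theta+1)^{<\omega}\}.
\end{equation}

\begin{lemma}\label{normal}
Assume $\GCH$. Every suitable $j:V\to M$ factors through a suitable $j':V\to M'$ in normal form such that $M$ and $M'$ have the same $H(\theta)$ and the same regular cardinals ${\le}\theta$. Moreover $|j'(\kappa)|=\theta$.
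\end{lemma}

\begin{proof}
Let $M'$ be the transitive collapse of the right side $X$ of \eqref{nf}. Then $X\prec M$ and $\theta+1\subseteq X$. By $\GCH$ in $M$, the class $X$ includes $H(\theta)^M$ and the set of $\lambda$-sequences from $(\theta+1)^{<\omega}$. Since also $j"\lambda\in X$, the model $M'$ is closed under $\lambda$-sequences. There are $\lambda^+$ functions $f$ into $\kappa$, so $|j'(\kappa)|=\theta$. Let $\gamma\le\lambda$ be regular. If $j(F)(\gamma)\le\theta$ then $j'(F)(\gamma)=j(F)(\gamma)$. Otherwise $F(\gamma)=\theta<j'(F)(\gamma)<j'(\kappa)$. So $j'$ is suitable.
\end{proof}

Lifts of an embedding in normal form again satisfy \eqref{nf}, with $f$ taken from the extension. This has two consequences.
\begin{itemize}
\item[(N1)] Each element of $j(Z)$ lies in $j(Z_0)$ for some $Z_0\subseteq Z$ with $|Z_0|\le\lambda$.
\item[(N2)] If $|Z|\le\lambda^+=2^\lambda$, then $j(Z)$ is the union of $\lambda^+$ sets that lie in the target model and have size at most $\theta$ there.
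\end{itemize}

\begin{lemma}\label{build}
Let $N$ be closed under $\lambda$-sequences in $W$, and let $\Z$ be ${\le}\theta$-closed in $N$. Suppose the collection of maximal antichains of $\Z$ in $N$ is, in $W$, a union of $\lambda^+$ sets that lie in $N$ and have size at most $\theta$ there. Then each condition belongs to an $N$-generic filter in $W$.
\end{lemma}

\begin{proof}
Build a decreasing $\lambda^+$-sequence, dealing with one of these sets at each step.
\end{proof}

We always verify the last hypothesis by applying (N2) to a set of antichains or of names for them.

\subsection{Cohen forcing over a Boolean ring}
Our Boolean rings need not have a unit. A ring is \emph{$\gamma$-complete} if every subset of size ${<}\gamma$ has a supremum. For a Boolean ring $B$ let
\[\Fn(B)=\{(d,u)\in B^2\mid u\le d\},\]
with $(d',u')\le(d,u)$ if and only if $d\le d'$ and $u'\wedge d=u$. For $B=[X]^{<\gamma}$ this is Cohen forcing with partial functions from $X$ to $2$.

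Two conditions are compatible exactly when $u\wedge d'=u'\wedge d$. So if $B$ is $\gamma$-complete, any fewer than $\gamma$ pairwise compatible conditions $(d_i,u_i)$ have the greatest lower bound $(\bigvee d_i,\bigvee u_i)$. For $t\in B$, the \emph{translation} $\tau_t(d,u)=(d,u\mathbin\triangle(t\wedge d))$ is an automorphism. A generic filter contains exactly one condition $(d,v)$ for each $d$, and its translate by $u\mathbin\triangle v$ contains $(d,u)$.

\begin{definition}\label{ring}
Fix an infinite cardinal $\eta$ and an initial segment of the regular cardinals ${\ge}\eta$, called the \emph{levels}. Fix disjoint sets $\Theta_\gamma$, one for each level, whose elements are called \emph{columns}. We define rings $B_\gamma$ by recursion. We write $B_{\le\gamma}$, $B_{>\gamma}$ and so on for their Easton-support products, and $B$ for the product over all levels. Let
\[B_\gamma=[\Theta_\gamma\times\gamma]^{<\gamma}\times S_\gamma.\]
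Here $S_\gamma$ is trivial unless $\eta>\omega$ and $\gamma=\nu^+$ for a level $\nu$. In that case $S_\gamma$ is the reduced power
\[S_{\nu^+}=(B_{\le\nu})^{I_\nu}/\mathcal F_\nu,\qquad I_\nu=[\nu]^{<\eta}.\]
The filter $\mathcal F_\nu$ is generated by the sets of all $x\in I_\nu$ closed under a given countable family of finitary operations on $\nu$.
\end{definition}

The filter $\mathcal F_\nu$ is fine and closed under diagonal intersections. For a set $A$ of columns we define $e\res A$ by intersecting with $A\times\gamma$ in the first factor of $B_\gamma$, pointwise in reduced powers, and coordinatewise in products. We say $e$ is \emph{supported on} $A$ if $e\res A=e$. These elements form an ideal $B\res A$, which is the ring built from the columns in $A$ alone. The ring $B$ is the direct product of $B\res A$ and the ideal given by the complement of $A$. In particular restriction commutes with suprema. We use the same notation for $\Q=\Fn(B)$, so that $\Q_{\le\gamma}$, $\Q_{>\gamma}$ and $\Q\res A$ are factors of $\Q$.

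\begin{lemma}\label{basic}
Assume $\gamma^{<\gamma}=\gamma$ for all regular $\gamma\ge\eta$, and let $\gamma$ be a level.
\begin{enumerate}
\item $B_{\ge\gamma}$ is $\gamma$-complete. Hence $B$ is $\eta$-complete and $\Q_{>\gamma}$ is ${\le}\gamma$-closed.
\item Each element of $B_{\le\gamma}$ is supported on fewer than $\gamma$ columns, and $|B_{\le\gamma}\res A|\le\gamma\cdot|A|^{<\gamma}$.
\item $\Q_{\le\gamma}$ is $\gamma^+$-Knaster in every outer model that has the same $\gamma^+$ and satisfies $\gamma^{<\gamma}=\gamma$.
\item Suppose an inner model $N$ includes $H(\gamma)$ and contains the system of columns. Then $B^N_{\le\gamma}$ is canonically a subring of $B_{\le\gamma}$, and $B^N_{\le\gamma}\res A=B_{\le\gamma}\res A$ whenever $A\in N$ and $|A|^N\le\gamma$. If $N$ is closed under ${<}\gamma$-sequences, the two rings are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) the only issue is $S_{\nu^+}$. By induction $B_{\le\nu}$ is $\eta$-complete. Given $[e_\xi]$ for $\xi<\nu$, put $e(x)=\bigvee_{\xi\in x}e_\xi(x)$. Then $[e]$ is an upper bound by fineness, and it is the least one by closure under diagonal intersections.

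Note that $|I_\nu|=\nu$. By induction, each element of $B_{\le\gamma}$ is presented, before passing to equivalence classes, by an array that mentions fewer than $\gamma$ columns. Once these columns are listed, the array is coded by a bounded subset of $\gamma$. Whether one such array lies below another is decided in $H(\gamma)$. This gives (2) and (4).

For (3), thin out $\gamma^+$ conditions so that their supports form a $\Delta$-system. The root is the intersection of two supports, so it lies in the ground model. By (2) we may assume that the conditions agree on the root, and they are then pairwise compatible.
\end{proof}

\subsection{The iteration}
An infinite cardinal $\eta$ is a \emph{closure point} of $F$ if $F(\gamma)<\eta$ for all regular $\gamma<\eta$. Let $\eta'$ denote the next closure point. Let $\P$ be the Easton-support iteration which at each closure point $\eta$ forces with $\Fn(B)$. Here $B$ is computed in $V[G_\eta]$, its levels are the regular $\gamma\in[\eta,\eta')$, and $\Theta_\gamma=\{\gamma\}\times F(\gamma)$. The other stages are trivial.

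\begin{lemma}\label{easton}
Assume $\GCH$. Then $\P$ preserves cofinalities and realizes $F$. For regular $\gamma\in[\eta,\eta')$, every $\gamma$-sequence of ordinals in the extension is added by $\P_\eta*\dot\Q_{\le\gamma}$, where $\dot\Q$ is the forcing at stage $\eta$.
\end{lemma}

\begin{proof}
This is the usual computation, by induction on $\eta$. The size of $\P_\eta$ is at most $\eta$ for regular $\eta$, and at most $\eta^+$ for singular $\eta$. Each sequence of ordinals of length less than $\eta$ that it adds is added by a forcing of size ${<}\eta$. Hence $V[G_\eta]$ satisfies $\gamma^{<\gamma}=\gamma$ for all regular $\gamma\ge\eta$.

By Lemma \ref{basic}, $\P_\eta*\dot\Q_{\le\gamma}$ is $\gamma^+$-c.c., has size at most $F(\gamma)$, and adds $F(\gamma)$ Cohen subsets of $\gamma$. Both $\Q_{>\gamma}$ and the later stages are ${\le}\gamma$-closed. Easton's lemma gives the last assertion, and the other two follow from it.
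\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s3}

Let $G$ be generic for $\P$ and let $j$ be as in the theorem, in normal form. Let $\eta$ be the largest closure point of $F$ that is at most $\lambda$. Then $\kappa\le\eta\le\lambda<\theta<\eta'$.

The cardinals of $M$ below $\lambda^+$ are cardinals of $V$. So suitability implies that $j(F)$ and $F$ agree below $\eta$ and have the same closure points ${\le}\lambda$. Hence $\P_\eta$, which has size at most $\lambda$, is an initial segment of $j(\P_\kappa)$. Put
\[W=V[G_\eta],\qquad N=M[G_\eta].\]
Then $N$ is closed under $\lambda$-sequences in $W$. Let $\Q\in W$ be the forcing at stage $\eta$ of $\P$, with generic $g$. Let $\Q^N\in N$ be the forcing at stage $\eta$ of $j(\P_\kappa)$. Its columns at level $\gamma$ are $\{\gamma\}\times j(F)(\gamma)$, and its levels extend beyond $\theta$ because $j(F)(\lambda)\ge\theta$.

\subsection{Finding a generic for stage $\eta$ on the $M$-side}
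The next lemma is the only place where $H(\theta)\subseteq M$ is used. Its singular case adapts the twisting and matrix arguments of \cite{FH08}.

\begin{lemma}\label{stage}
In $W[g]$ there is an $N$-generic $h\subseteq\Q^N$ such that $N[h]$ is closed under $\lambda$-sequences in $W[g]$.
\end{lemma}

\begin{proof}
Since $\P_\eta$ has size less than $\theta$, we have $H(\theta)^W\subseteq N$. In particular $N$ and $W$ have the same regular cardinals below $\theta$.

Let $\Q^*$ be the forcing built in $W$ whose levels are the $W$-regular $\gamma\in[\eta,\theta]$ and whose columns are those of $\Q^N$. For $\gamma\le\lambda$ we have $|j(F)(\gamma)|=F(\gamma)$. For $\gamma>\lambda$ we have $|j(F)(\gamma)|\le|j(\kappa)|\le F(\gamma)$. Renaming columns therefore identifies $\Q^*$ with a factor of $\Q$ that includes $\Q_{\le\lambda}$. We obtain a $W$-generic $g^*\subseteq\Q^*$ with $W[g^*_{\le\lambda}]=W[g_{\le\lambda}]$.

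Let $\gamma\in[\eta,\theta]$ be regular in $W$. A maximal antichain of $\Q^N_{\le\gamma}$ in $N$ is supported on some $A\in N$ with $|A|^N\le\gamma$. By Lemma \ref{basic}(4), $\Q^N_{\le\gamma}\res A$ is a factor of $\Q^*$. Hence
\begin{equation}\label{trace}
g^*\cap\Q^N_{\le\gamma}\ \text{ is $N$-generic.}
\end{equation}
The same holds for every translate of $g^*$.

Suppose $\theta$ is regular in $N$. Then Lemma \ref{build} gives an $N$-generic for $\Q^N_{>\theta}$, and by Easton's lemma it remains to find one for $\Q^\dagger:=\Q^N_{\le\theta}$. If $\theta$ is singular in $N$, put $\Q^\dagger:=\Q^N$. When $\theta$ is regular in $W$, \eqref{trace} provides the required generic.

So assume $\rho=\cf^W(\theta)<\theta$, and note that $\rho>\lambda$. Fix an increasing sequence $\langle\theta_t\mid t<\rho\rangle$ of regular cardinals cofinal in $\theta$, with $\theta_0>\rho$. By (N2), list the maximal antichains of $\Q^\dagger$ in $N$ as $\mathcal A_{\xi,\alpha}$ for $\xi<\lambda^+$ and $\alpha<\theta$, with each row $\langle\mathcal A_{\xi,\alpha}\mid\alpha<\theta\rangle$ in $N$.

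Say that $q$ \emph{reduces} $\mathcal A$ to $\gamma$ if, for densely many $p\in\Q^N_{\le\gamma}$, the condition $p\wedge q_{>\gamma}$ extends a member of $\mathcal A$. This property passes to extensions of $q$. Working in $N$, the proof of Easton's lemma lets us extend any $q$, at levels above $\gamma$ only, so as to reduce $\gamma$ given antichains to $\gamma$.

We claim that there is a pairwise compatible set $X\subseteq\Q^\dagger_{>\theta_0}$ in $W$, of size at most $\rho$, such that each $\mathcal A_{\xi,\alpha}$ is reduced to some $\theta_t$ by some member of $X$.

\emph{Case I: $\theta$ is singular in $N$.} Its cofinality in $N$ is regular in $W$ and hence equals $\rho$. So we may take $\langle\theta_t\mid t<\rho\rangle\in N$. Build a decreasing sequence $\langle q_\xi\mid\xi<\lambda^+\rangle$ in $\Q^\dagger_{>\theta_0}$ as follows. At step $\xi$ the earlier conditions form a sequence in $N$, so they have a lower bound. Inside $N$, extend this bound $\rho$ times, reducing $\mathcal A_{\xi,\alpha}$ for all $\alpha<\theta_t$ to $\theta_t$ at the $t$-th extension. Let $q_\xi$ be a lower bound of these extensions, and let $X=\{q_\xi\mid\xi<\lambda^+\}$.

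\emph{Case II: $\theta$ is regular in $N$.} Row $\xi$ is supported on a set $A_\xi\in N$ of size $\theta$ in $N$, and $\Q^\dagger\res A_\xi$ has size at most $\theta$ in $N$. Fix a map $t\mapsto\xi(t)$ from $\rho$ to $\lambda^+$ that takes each value cofinally often. We choose pairwise compatible $q_t\in\Q^\dagger_{>\theta_0}$ for $t<\rho$.

At step $t$ let $A=A_{\xi(t)}$. Through an enumeration of $\Q^\dagger\res A$ in $N$, the sequence $\langle q_s\res A\mid s<t\rangle$ is coded by a bounded subset of $\theta$. It therefore lies in $N$ and has a lower bound there. Extend that bound to a condition $q_t$, supported on $A$, that reduces $\mathcal A_{\xi(t),\alpha}$ to $\theta_t$ for all $\alpha<\theta_t$. Since $q_t\le q_s\res A$, the condition $q_t$ is compatible with $q_s$ for each $s<t$. Let $X=\{q_t\mid t<\rho\}$. This proves the claim.

The conditions $q_{<\theta}$ for $q\in X$ lie in $\Q^*_{>\theta_0}$. They are pairwise compatible and number fewer than $\theta_0$, so they have a lower bound. After translating $g^*$ at levels above $\theta_0$, we may assume that this bound is in $g^*$. Then
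\[X\cup\bigcup_{t<\rho}\bigl(g^*\cap\Q^N_{\le\theta_t}\bigr)\]
is pairwise compatible. By the claim and \eqref{trace}, the filter it generates meets every $\mathcal A_{\xi,\alpha}$.

In all cases we obtain $h$ with $h_{\le\lambda}=g^*_{\le\lambda}$. Every $\lambda$-sequence of ordinals in $W[g]$ lies in $W[g^*_{\le\lambda}]$. Since $\Q^*_{\le\lambda}=\Q^N_{\le\lambda}$ is $\lambda^+$-c.c.\ in $W$, the sequence lies in $N[g^*_{\le\lambda}]\subseteq N[h]$.
\end{proof}

\subsection{Lifting the embedding through $\P_\eta$}\label{s32}
The rest of $j(\P_\kappa)$ is ${\le}\theta$-closed in $N[h]$, and its antichains have names in $j(V_{\kappa+1})$. Lemma \ref{build} gives a generic for it in $W[g]$, so $j$ lifts to $V[G_\kappa]$.

The forcing $\P_{[\kappa,\eta)}$ is ${<}\kappa$-directed closed and has size at most $\lambda$. By closure under $\lambda$-sequences, $j"G_{[\kappa,\eta)}$ has a lower bound in $j(\P_{[\kappa,\eta)})$. Applying Lemma \ref{build} below this bound, we obtain a lift
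\[j:W\to N_1=M[j(G_\eta)].\]
It is defined in $W[g]$, and $N_1$ is closed under $\lambda$-sequences there.

\subsection{Reading a generic off the reduced power}

\begin{lemma}\label{guide}
In $W[g]$ there is an $N_1$-generic filter for $j(\Q_{\le\lambda})$.
\end{lemma}

\begin{proof}
The poset $\Fn(S_{\lambda^+})$ is a factor of $\Q$. Let $s$ be its generic. Its conditions are represented by functions $p:I_\lambda\to\Q_{\le\lambda}$ in $W$, ordered pointwise modulo $\mathcal F_\lambda$. We have $j"\lambda\in j(C)$ for every $C\in\mathcal F_\lambda$. Hence $\{j(p)(j"\lambda)\mid[p]\in s\}$ is well defined and generates a filter $K$.

Let $D=j(f)(j"\lambda,a)$ be dense open in $j(\Q_{\le\lambda})$, where $a\in(\theta+1)^{<\omega}$. We may assume that all values of $f$ are dense open. For $x\in(P_\kappa\lambda)^V$ of regular order type, put
\[D_x=\bigcap\{f(x,b)\mid b\in(F(\otp x)+1)^{<\omega}\}.\]
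This set is dense because $F(\otp x)<\kappa\le\eta$. Therefore densely many $[p]$ satisfy $p(x)\in D_x$ for all such $x$, and one of them is in $s$. Since $\otp(j"\lambda)=\lambda$ and $j(F)(\lambda)\ge\theta$, elementarity gives $j(p)(j"\lambda)\in D$.
\end{proof}

\subsection{Surgery by translations}\label{s34}
The next lemma is the surgery argument of Woodin and of \cite{CM}, adapted to our rings. We state it generally for later use.

\begin{lemma}\label{surgery}
Let $j:W\to N_1$ be a lift of an embedding in normal form, defined in a model $W'$ in which $N_1$ is closed under $\lambda$-sequences. In $W$, let $\mathbb Y=\Fn(B)$ be as in Lemma \ref{basic}, with $\eta\ge\kappa$ and with largest level $\lambda$. Let $y\in W'$ be $W$-generic for $\mathbb Y$. If $W'$ contains an $N_1$-generic $K\subseteq j(\mathbb Y)$, then it contains one that includes $j"y$.
\end{lemma}

\begin{proof}
Let $A$ range over the sets of at most $\lambda$ columns in $W$. By Lemma \ref{basic}(2), $j"(y\cap\mathbb Y\res A)$ has size at most $\lambda$, so it lies in $N_1$. Since $j(B)$ is $j(\kappa)$-complete, this set has a greatest lower bound $m_A=(d_A,u_A)$ in $j(\mathbb Y\res A)$. Let $(d_A,v_A)$ be the member of $K$ with first coordinate $d_A$, and put
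\[t_A=u_A\mathbin\triangle v_A,\qquad K_A=\tau_{t_A}"\bigl(K\cap j(\mathbb Y\res A)\bigr).\]
Then $K_A$ is $N_1$-generic for $j(\mathbb Y\res A)$ and contains $m_A$.

Suppose $A\subseteq A'$. Restriction commutes with suprema, so $m_{A'}\res j(A)=m_A$. Hence $v_{A'}\res j(A)=v_A$ and $t_{A'}\res j(A)=t_A$, which gives $K_A\subseteq K_{A'}$. Thus $\bigcup_AK_A$ is a filter including $j"y$. By (N1) and the $\lambda^+$-c.c.\ of $\mathbb Y$, every maximal antichain of $j(\mathbb Y)$ in $N_1$ is contained in some $j(\mathbb Y\res A)$. So this filter is generic.
\end{proof}

By Lemmas \ref{guide} and \ref{surgery}, $j$ lifts to $W[g_{\le\lambda}]$, and the lift is defined in $W[g]$. Let
\[U=\{X\in W[g_{\le\lambda}]\mid X\subseteq P_\kappa\lambda,\ j"\lambda\in j(X)\}.\]
The set $P_\kappa\lambda$ is the same in $W$ and $V[G]$, and it has size $\lambda$. By Lemma \ref{easton}, every $\lambda$-sequence of ordinals in $V[G]$ lies in $W[g_{\le\lambda}]$. So $U$ is a normal fine measure on $P_\kappa\lambda$ in $V[G]$. As $G$ was fixed before $j$ was chosen, this proves Theorem \ref{t1}.\qed

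\section{Proof of Theorem \ref{t2}}

Let $j$ be as in the theorem. By Lemma \ref{normal} we may replace it by its factor in normal form, which is the embedding we shall lift. The cardinal $\theta$ is now regular, and $M$ and $V$ agree on cardinals and cofinalities up to $\theta$.

\subsection{Covering between $M$ and $V$}
The proof of the following lemma imitates that of Silver's theorem.

\begin{lemma}\label{cover}
Let $\sigma\le\theta$ be an infinite cardinal. Every $X\subseteq\theta$ with $|X|\le\sigma$ is contained in a set of size at most $\sigma$ in $M$.
\end{lemma}

\begin{proof}
We prove this for $X\subseteq\delta$ by induction on the cardinal $\delta\le\theta$. The case $\delta\le\sigma$ is trivial. If $\cf\delta>\sigma$ then $X$ is bounded in $\delta$, and a bijection in $M$ reduces us to a smaller cardinal. So suppose $\rho=\cf\delta\le\sigma<\delta$, and note that $\delta^+\le\theta$. If $\rho=\omega$, use the induction hypothesis and $M^\omega\subseteq M$.

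Let $\rho>\omega$. In $M$, choose a continuous increasing sequence of cardinals $\langle\delta_i\mid i<\rho\rangle$ cofinal in $\delta$ with $\delta_0>\sigma$, and enumerate $[\delta_i]^{\le\sigma}$ as $\langle Y_{i,\beta}\mid\beta<\delta_i^+\rangle$. By induction there is a $t\in V$ with $X\cap\delta_i\subseteq Y_{i,t(i)}$ for all $i$.

We claim that some $f\in M\cap\prod_i\delta_i^+$ exceeds $t$ on a stationary set. For $Y\in M\cap[\delta]^{\le\sigma}$, let $f_Y(i)$ be the least index of $Y\cap\delta_i$. There are $\delta^+$ such $Y$. If the claim fails, each $f_Y$ is at most $t$ on a club. Fix injections $e_i:t(i)+1\to\delta_i$. By Fodor's lemma, $i\mapsto e_i(f_Y(i))$ is bounded below $\delta$ on some stationary set. This bounded partial function determines $Y$. By $\GCH$ there are only $\delta$ such functions, a contradiction.

Take $f$ as in the claim, and choose in $M$ injections $e'_i:f(i)\to\delta_i$. By Fodor's lemma there is a stationary $S$ on which $t<f$ and such that $\{e'_i(t(i))\mid i\in S\}$ is bounded in $\delta$. By induction this set is contained in some $E\in M$ of size at most $\sigma$. Then
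\[\bigcup\{Y_{i,\beta}\mid i<\rho,\ \beta<f(i),\ e'_i(\beta)\in E\}\]
lies in $M$, has size at most $\sigma$, and contains $X$.
\end{proof}

\subsection{The preparation}
Let $\R_{\le\lambda}$ be the Easton-support iteration of $\Add(\rho,\rho^+)$ over the regular $\rho\le\lambda$. It preserves cofinalities and $\GCH$. In $M$, let $\R$ consist of the stages of $j(\R_{\le\lambda})$ below $\theta$, followed by $\Add(\theta,\theta)$. By closure, $\R$ begins with $\R_{\le\lambda}$. It has size $\theta$.

Let $J$ be generic for $\R$ over $V$. For regular $\rho\in[\lambda,\theta)$, put
\[W_\rho=V[J_{\le\rho}],\qquad N_\rho=M[J_{\le\rho}],\qquad E_\rho=\{\alpha<\rho^+\mid\cf^V\alpha=\rho\}.\]
The members of $E_\rho$ have cofinality $\rho$ in $N_\rho$.

The forcing $\R_{\le\rho}$ has size $\rho^+$, and it is $\rho^+$-c.c.\ in $V$. To see this, note that $\R_{<\rho}$ has size at most $\rho$, so $E_\rho$ is stationary in $V[J_{<\rho}]$. Suppose $p_\alpha$, for $\alpha\in E_\rho$, are conditions in the forcing $\Add(\rho,\rho^+)$ of $M[J_{<\rho}]$. The part of $p_\alpha$ on the first $\alpha$ coordinates is supported boundedly in $\alpha$. By Fodor's lemma this part is constant on a stationary set, and two of the conditions are then compatible.

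\begin{lemma}\label{dist}
Let $\rho\in[\lambda,\theta)$ be regular. If $\Z\in N_\rho$ is ${\le}\rho$-closed and of size at most $\theta$ in $N_\rho$, then $\Z$ is ${\le}\rho$-distributive in $W_\rho$.
\end{lemma}

\begin{proof}
We may assume that the conditions of $\Z$ are ordinals below $\theta$. Let $\langle D_i\mid i<\rho\rangle\in W_\rho$ be dense open sets. Since we may replace $\Z$ by a cone, it suffices to show that $\bigcap_iD_i\ne\emptyset$. Call a decreasing sequence \emph{short} if it lies in $N_\rho$ and has length less than $\rho$.

We first find a nonempty $Y\subseteq\Z$ in $N_\rho$, of size at most $\rho$, such that each $D_i\cap Y$ is dense in $Y$ and each short sequence from $Y$ has a lower bound in $Y$. This step follows \cite[\S2]{Sh}.

By Lemma \ref{cover} and the size of $\R_{\le\rho}$, every subset of $\theta$ of size $\rho^+$ in $W_\rho$ is covered by a set of that size in $N_\rho$. So in $W_\rho$ we can build an increasing chain $\langle A_\xi\mid\xi<\rho^+\rangle$ of nonempty subsets of $\Z$, each in $N_\rho$ and of size at most $\rho^+$, such that $A_{\xi+1}$ contains
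\begin{itemize}
\item an extension in $D_i$ of each member of $A_\xi$, for every $i<\rho$, and
\item a lower bound of each short sequence from $A_\xi$.
\end{itemize}
Let $A=\bigcup_\xi A_\xi$. Cover $A$ by the union of a continuous increasing chain $\langle C_\alpha\mid\alpha<\rho^+\rangle\in N_\rho$ of sets of size at most $\rho$. Put $Y_\alpha=C_\alpha\cap A$. Then $Y_\alpha=C_\alpha\cap A_\xi$ for all large $\xi$, so $Y_\alpha\in N_\rho$.

Each $Y_\beta$ has at most $\rho$ short sequences. Hence, for a club of $\alpha$, the set $Y_\alpha$ is nonempty and contains the required extensions and lower bounds for all $Y_\beta$ with $\beta<\alpha$. Choose such an $\alpha$ in $E_\rho$, which is still stationary. Every short sequence from $Y_\alpha$ lies in an earlier $Y_\beta$, so $Y=Y_\alpha$ is as required.

Enumerate $Y$ in $N_\rho$ as $\langle y_\varepsilon\mid\varepsilon<\rho\rangle$. Through this enumeration, the order of $Y$ and the sets $D_i\cap Y$ are coded by one subset of $\rho$. Let $\langle c_\beta\mid\beta<\rho^+\rangle$ be the Cohen sets added at stage $\rho$. By the chain condition, the code lies in $W'=V[J_{<\rho}][\langle c_\zeta\mid\zeta<\beta\rangle]$ for some $\beta<\rho^+$. From $c_\beta$ we obtain a branch $b\in N_\rho$ that is $W'$-generic for the tree $T=\rho^{<\rho}$ of $M[J_{<\rho}]$.

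Each $\sigma\in T$ determines a short sequence in $Y$. Its $\varepsilon$-th term is $y_{\sigma(\varepsilon)}$ if that condition is below all earlier terms, and otherwise is their first lower bound in the enumeration. For each $i$, the set of $\sigma$ whose sequence meets $D_i$ is dense and belongs to $W'$. So $b$ determines a decreasing $\rho$-sequence in $N_\rho$ that meets every $D_i$. It has a lower bound in $\Z$, and this bound lies in $\bigcap_iD_i$.
\end{proof}

Put $V_1=V[J]$. Applying Lemma \ref{dist} to the tail of $\R$, we see that for regular $\rho\in[\lambda,\theta)$ every $\rho$-sequence of ordinals in $V_1$ lies in $W_\rho$. The sizes and chain conditions above then show that $\R$ preserves cofinalities and $\GCH$.

Say that a pair of models $N\subseteq W$ is \emph{tight} if, for every regular $\rho\in[\lambda,\theta)$, each forcing that is ${\le}\rho$-closed and of size at most $\theta$ in $N$ is ${\le}\rho$-distributive in $W$. The pair $M[J]\subseteq V_1$ is tight. Indeed, Lemma \ref{dist} applies to the tail of $\R$ followed by the given forcing.

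\subsection{Lifting the embedding through the preparation}
We need a way of renaming columns. A similar device is used in \cite{BS}.

\begin{lemma}\label{rename}
Let $j:V\to M$ be in normal form. Let $N$ be an extension of $M$ by a forcing in $j(V_\kappa)$, closed under $\lambda$-sequences in $W\supseteq V$. If $\Theta\in N$ has rank below $j(\kappa)$, then $W$ contains an injection $\pi:\Theta\to\theta$ such that $\pi\res A\in N$ for every $A\subseteq\Theta$ in $N$ with $|A|^N\le\theta$.
\end{lemma}

\begin{proof}
By (N2) there are sets $A_\xi\subseteq\Theta$ in $N$, for $\xi<\lambda^+$, each of size at most $\theta$ in $N$, such that every such $A$ is contained in one of them. The sets $A_\xi\setminus\bigcup_{\zeta<\xi}A_\zeta$ lie in $N$. Map the $\xi$-th of these into $\{\xi\}\times\theta$ by an injection in $N$, and identify $\lambda^+\times\theta$ with $\theta$. Each $A$ meets at most $\lambda$ of the pieces, so $\pi\res A\in N$.
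\end{proof}

We now build a generic for $j(\R_{\le\lambda})$ in $V_1$. Every extension of $N_\lambda$ that we form is closed under $\lambda$-sequences in $V_1$, since $N_\lambda$ already contains all $\lambda$-sequences of ordinals from $V_1$.

Below stage $\theta$ use $J_{<\theta}$. At stage $\theta$, pull back the $\Add(\theta,\theta)$-generic along an injection $\pi:(\theta^+)^M\to\theta$ from Lemma \ref{rename}. The result is generic, because each antichain involves at most $\theta$ coordinates.

The stages in $(\theta,j(\lambda))$ are treated as in \S\ref{s32}, since $\R_{<\lambda}$ has size at most $\lambda$. The last stage is the image of $\Add(\lambda,\lambda^+)$, a forcing with only $\lambda^+$ maximal antichains. So Lemma \ref{build} gives a generic for it, and Lemma \ref{surgery} lets us lift $j$ to $W_\lambda$.

Finally, the remainder of $\R$ is ${\le}\lambda$-distributive over $W_\lambda$. By (N1), the image of its generic generates a generic. We obtain
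\[j:V_1\to M_1,\]
which is suitable and in normal form. The models $M_1$ and $M[J]$ have the same $H(\theta)$, and every subset of $\theta$ in $M_1$ lies in $M[J]$. Hence $M_1\subseteq V_1$ is tight. These two models still have the same regular cardinals ${\le}\theta$.

\subsection{Realizing $F$}
Work over $V_1$, and define $\eta$, $W=V_1[G_\eta]$, $N=M_1[G_\eta]$, $\Q$ and $\Q^N$ as in Section \ref{s3}.

The pair $N\subseteq W$ is tight. For let $\dot\Z\in M_1$ be a $\P_\eta$-name for a ${\le}\rho$-closed poset on a subset of $\theta$. The term forcing of nice names for its conditions is the same in $M_1$ and $V_1$, because $\P_\eta$ has size at most $\lambda$. In $M_1$ this term forcing has size at most $\theta$ and is ${\le}\rho$-closed, so it is ${\le}\rho$-distributive in $V_1$. If $\dot D\in V_1$ names a dense open subset of $\dot\Z$, the terms forced to lie in $\dot D$ form a dense open set. Tightness follows.

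In $N$, build a ring $B'$ as in Definition \ref{ring}, whose levels are the regular $\gamma\in[\eta,\theta]$ and whose columns at level $\gamma$ are $\{\gamma\}\times\theta$. Let $\Z=\Fn(B'_{>\lambda})$, which has size $\theta$. At stage $\eta$ we force with $\Q\times\Z$ instead of $\Q$, adding $g\times z$. We then continue the iteration as before.

Let $\gamma\in[\eta,\eta')$ be regular. By tightness $\Z_{>\gamma}$ is ${\le}\gamma$-distributive in $W$, and hence so is $\Q_{>\gamma}\times\Z_{>\gamma}$. In the extension by this product, $\Q_{\le\gamma}\times\Z_{\le\gamma}$ is $\gamma^+$-c.c., by Lemma \ref{basic}(3) applied in $W$ and in $N$. So every $\gamma$-sequence of ordinals in $W[g\times z]$ is added by $\Q_{\le\gamma}\times\Z_{\le\gamma}$. This forcing has size $F(\gamma)$, since $\Z_{\le\gamma}$ is trivial for $\gamma\le\lambda$ and $\theta\le F(\gamma)$ otherwise. As in Lemma \ref{easton}, the modified iteration preserves cofinalities and realizes $F$.

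It remains to replace Lemma \ref{stage}. At levels ${\le}\lambda$ use $g^*_{\le\lambda}$ as before. Apply Lemma \ref{rename} to the set of columns of $\Q^N_{\le\theta}$, and send a column $c$ of level $\gamma$ to $(\gamma,\pi(c))$. For each set $A\in N$ of at most $\theta$ columns, this gives an isomorphism in $N$ between $\Q^N_{(\lambda,\theta]}\res A$ and a factor of $\Z$. These isomorphisms cohere, so we can pull $z$ back to a filter $z^*\subseteq\Q^N_{(\lambda,\theta]}$.

Every antichain of $\Q^N_{\le\theta}$ in $N$ is supported on such an $A$, and $g^*_{\le\lambda}\times z$ is $N$-generic. Therefore $g^*_{\le\lambda}\times z^*$ is $N$-generic for $\Q^N_{\le\theta}$. Lemma \ref{build} and Easton's lemma extend it to an $N$-generic $h\subseteq\Q^N$. As before, $N[h]$ is closed under $\lambda$-sequences in $W[g\times z]$.

The arguments of \S\S\ref{s32}--\ref{s34} now apply with $W[g\times z]$ in place of $W[g]$. They lift $j$ to $W[g_{\le\lambda}]$ and show that $\kappa$ is $\lambda$-supercompact in the final model. The remaining forcing is ${\le}\lambda$-distributive, so by (N1) the embedding lifts through it as well.\qed

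\section{Proof of Theorem \ref{t3}}

\subsection{An obstruction to lifting}

\begin{lemma}\label{obst}
Let $V_1\subseteq W$ have the same cofinalities. Suppose that in $V_1$ the cardinal $\delta$ is singular of cofinality $\rho$ and $2^\delta=\delta^+$. Let $N$ be an inner model of $W$ that computes $\delta^+$ and $\delta^{++}$ correctly and satisfies
\[\text{``$\delta$ is regular and }2^{<\delta}\le\delta^{++}<2^\delta\text{''}.\]
Then some subset of $\delta$ of size $\rho$ in $W$ is not contained in any set of size ${<}\delta$ from $V_1$.
\end{lemma}

\begin{proof}
Work first in $N$. There is a family of $\delta^{++}$ sets of size $\delta$ that covers every subset of the tree $2^{<\delta}$ of size $\delta$. Since $2^\delta>\delta^{++}$, one set $T$ of this family contains all proper initial segments of $\delta^{++}$ distinct functions $x_\alpha\in2^\delta$. Identify $T$ with $\delta$.

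In $W$, fix $\langle\delta_i\mid i<\rho\rangle$ increasing and cofinal in $\delta$, and let $b_\alpha=\{x_\alpha\res\delta_i\mid i<\rho\}$. Suppose every $b_\alpha$ is contained in a set of size ${<}\delta$ from $V_1$. As $V_1$ has only $\delta^+$ subsets of $\delta$, one such set $Y$ contains $b_\alpha$ for $\delta^{++}$ many $\alpha$. Let $\sigma=|Y|+\rho$, and let $X$ consist of $\sigma^+$ of these $\alpha$.

Since $\sigma^+<\delta$, the set $X$ is bounded in $\delta^{++}$. Its image under a suitable injection into $\delta^+$ from $N$ is again bounded. So $N$ contains an injection $e$ of a superset of $X$ into $\delta$. For some $i$, the set $A=e^{-1}[\delta_i]$ contains $\sigma^+$ members of $X$.

Now $A\in N$ has size less than $\delta$ in $N$, where $\delta$ is regular. So for some $k<\rho$ the functions $x_\alpha\res\delta_k$, for $\alpha\in A$, are distinct. This gives $|Y|\ge\sigma^+$, a contradiction.
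\end{proof}

\subsection{Constructing the embedding}
We use the following result of Gitik \cite{Gi}; see also \cite[\S6]{GiH} for the iteration.

\begin{fact}
Assume $\GCH$, and let a coherent sequence of normal measures be given, with $o(\alpha)<\alpha$ for all $\alpha>0$. There is an associated cardinal-preserving Easton-support iteration of Prikry-type forcings. Stage $\alpha$ is trivial unless $o(\alpha)>0$, and it has size at most $\alpha^+$. The tail beginning at any stage $\alpha$ has the Prikry property, and its direct extension order is ${<}\alpha$-closed.

If $o(\delta)=\rho$ is regular and uncountable, then $\delta$ is regular after the first $\delta$ stages. In that model there is a $\delta^+$-c.c.\ forcing of size $\delta^+$ that adds no bounded subsets of $\delta$ and gives $\delta$ cofinality $\rho$.
\end{fact}

This iteration preserves $\GCH$. Indeed, the subsets of a cardinal $\alpha$ are added by an initial segment of size at most $\alpha^+$. Since $\alpha^+$ is preserved, each of them has a name that involves only $\alpha$ conditions.

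Let $\delta_\alpha$ be the least cardinal, if there is one, that is the top of a coherent sequence on $(\alpha^{++},\delta_\alpha]$ with $o(\delta_\alpha)=\alpha^{++}$. We may assume $\delta=\delta_\kappa$. Put $\lambda=\kappa^+$ and $\theta=\delta^{++}$. Let $S$ be the set of inaccessible $\alpha<\kappa$ such that $\delta_\alpha<\kappa$ and such that, for $\beta<\alpha$, $\delta_\beta<\kappa$ implies $\delta_\beta<\alpha$.

For each $\alpha\in S$ choose a sequence witnessing the definition of $\delta_\alpha$, and delete the measures on $\delta_\alpha$ itself. Together these form a coherent sequence below $\kappa$. Let $\mathbb G_\kappa$ be the associated iteration.

Let $i:V\to M^*$ witness that $\kappa$ is $\theta$-supercompact. Then $\kappa\in i(S)$ and $i(\mathbb G_\kappa)=\mathbb G_\delta*\dot{\mathbb T}$. Here $\mathbb G_\delta$ is the iteration for a coherent sequence that extends to $\delta$ with $o(\delta)=\kappa^{++}$, in $M^*$ and hence in $V$. The tail $\mathbb T$ has the Prikry property, and its direct extension order is ${\le}\theta$-closed. Let $G$ be generic for $\mathbb G_\delta$.

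We derive an extender by the method of Gitik and Shelah \cite{GS}. Consider the statements ``$(i"\lambda,a)\in i(\dot X)$'', where $a\in(\theta+1)^{<\omega}$ and $\dot X$ is a nice $\mathbb G_\kappa$-name for a subset of $P_\kappa\lambda\times\kappa^{<\omega}$. There are $\theta$ such statements, and their list is in $M^*$. So one condition $r\in\mathbb T$ decides them all.

Any generic $T\subseteq\mathbb T$ containing $r$ lifts $i$ to a map $V[G_\kappa]\to M^*[G*T]$. The extender $E$ derived from this lift with the seeds $(i"\lambda,a)$ is determined by $r$, so $E\in V[G]$. The models $M^*[G*T]$ and $V[G]$ have the same subsets of $\theta$. As in Lemma \ref{normal}, the ultrapower of $V[G_\kappa]$ by $E$ embeds into $M^*[G*T]$ by a map that fixes $\theta+1$ pointwise. It has the same $H(\theta)$ as $V[G]$, and it contains every $\lambda$-sequence from $(\theta+1)^{<\omega}$ that lies in $V[G]$.

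Let $V_1$ be the extension of $V[G]$ that gives $\delta$ cofinality $\kappa^{++}=\lambda^+$, as in the Fact. It satisfies $\GCH$ and has the same cardinals as $V[G]$. It has no new $\lambda$-sequences of ordinals: by the chain condition such a sequence can be coded into $\delta$, and there it is bounded. Also $V_1$ and $V[G_\kappa]$ have the same subsets of $\lambda$.

So we may form the ultrapower $j:V_1\to M$ by $E$, and it agrees with the previous ultrapower below the image of $\kappa$. It represents $j"\lambda$ and every $\lambda$-sequence of seeds, so it is well founded and closed under $\lambda$-sequences. We have $H(\theta)^M=H(\theta)^{V[G]}$ and $\theta=(\delta^{++})^M<j(\kappa)$. Thus $M$ and $V_1$ have the same cardinals ${\le}\theta$, while $\delta$ is regular in $M$ and singular in $V_1$.

In $V_1$, define $F$ on the regular cardinals by
\[F(\gamma)=\begin{cases}
\delta_\alpha^{++}&\text{if }\alpha\le\gamma<\delta_\alpha\text{ for some }\alpha\in S\cup\{\kappa\},\\
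\delta_\alpha^{+3}&\text{if }\delta_\alpha\le\gamma\le\delta_\alpha^{++}\text{ for some }\alpha\in S\cup\{\kappa\},\\
\gamma^+&\text{otherwise.}
\end{cases}\]
This is an Easton function with $F(\kappa)=F(\lambda)=\theta$. The function $j(F)$ takes the value $\theta$ on $[\kappa,\delta)$, and $j(F)(\delta)>\theta$. So $j$ is suitable and (1) holds.

Suppose $j$ lifts to $j:W\to N\subseteq W$, where $W$ is a cofinality-preserving extension of $V_1$ that realizes $F$. By elementarity, below $j(\kappa)$ the model $N$ has the same regular cardinals as $M$ and realizes $j(F)$. Then Lemma \ref{obst} gives a set of size $\kappa^{++}$ in $W$ that is not covered by any set of that size from $V_1$. This proves (2).\qed

\section{Open questions}

Theorem \ref{t3} leaves two possibilities open. The $\lambda$-supercompactness of $\kappa$ might be witnessed by an embedding unrelated to $j$, or $F$ might be realized by a forcing that violates covering.

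\begin{question}
Is it consistent with $\GCH$ that there is an embedding suitable for $(F,\kappa,\lambda)$, but $\kappa$ fails to be $\lambda$-supercompact in every cofinality-preserving extension that realizes $F$?
\end{question}

The forcing of Theorem \ref{t2} depends on $j$. Its proof also needs $F(\lambda)$ to be regular, because Lemma \ref{cover} at a singular cardinal uses the correctness of its successor. We therefore do not know whether Theorems \ref{t1} and \ref{t2} have a common strengthening.

\begin{question}
Does Theorem \ref{t1} remain true if $H(F(\lambda))\subseteq M$ is replaced by the assumption that $V$ and $M$ have the same regular cardinals up to and including $F(\lambda)$?
\end{question}

\end{document}
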